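\documentclass[prl,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\mb}{\bar{\mu}_s}

\begin{document}

\title{Measuring scalar charge at linear order with Extreme Mass-Ratio Inspirals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study extreme mass-ratio inspirals in which the secondary is charged under an ultra-light scalar and the primary carries a superradiant cloud of the same field. We first show that the cloud exerts a resonant torque \emph{linear} in the scalar charge $d$, whereas the scalar flux used in existing forecasts is quadratic. We obtain the resulting jump of the orbit in closed form, for generic Kerr orbits. We then derive analytic LISA errors for circular inspirals. For a prototype source whose cloud holds $3\%$ of the mass of the primary, the jump measures the charge, times the cosine of a crossing phase, to $(1\text{--}3)\times10^{-4}$. A charge of order $10^{-2}$, at the limit of flux-based searches, yields the scalar mass to about two parts in $10^4$. The gain requires a cloud, and the amplitude measured is $d$ times the square root of the cloud mass.
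\end{abstract}

\maketitle

\noindent{{\bf{\em Introduction.}}}
In an extreme mass-ratio inspiral (EMRI), a stellar-mass secondary of mass $m_p$ orbits a black hole (BH) of mass $M$, with $q=m_p/M\ll1$. LISA \cite{LISA} will follow some $10^5$ gravitational-wave (GW) cycles from such a source, and so can reveal very weak new forces. In a broad class of theories with a light scalar, the hierarchy of masses reduces the new physics to the scalar charge per unit mass of the secondary, $d$ \cite{Maselli20,Maselli22}.

Barsanti, Maselli, Sotiriou and Gualtieri \cite{BMSG} extended this description to a scalar of mass $\mu_s$ and showed that LISA can constrain $d$ and $\mu_s$ together. They considered one year of data at signal-to-noise ratio (SNR) $150$. For $M=10^6M_\odot$, $m_p=10M_\odot$ and $d=0.1$ they found errors of $45$--$49\%$ on $d$ and $24$--$53\%$ on $\mu_s$, with correlations above $0.98$ in modulus.

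Later work covers eccentric orbits \cite{Zi} and, for massless fields, generic orbits \cite{Gliorio}, post-adiabatic terms \cite{Barsanti26} and Bayesian inference \cite{Speri}. The smallest charges within reach are of order $10^{-2}$. For the masses, duration and SNR above, Ref.~\cite{Zhang} finds a $3\sigma$ threshold $d\simeq0.014$ with a massless field and an eccentric orbit. These forecasts rest on the scalar flux, which is proportional to $d^2$, as do the floating resonances of Refs.~\cite{Cardoso11,Yunes12}.

They also take the scalar to vanish around the primary. That state is unstable if the primary spins rapidly and $\mb=\mu_sM$ lies between a few hundredths and a few tenths. Superradiance then builds a rotating cloud \cite{Detweiler,Review}, in which a charged secondary feels a force of first order in $d$. Maselli, Purllant and Sotiriou \cite{MPS} recently wrote down this force. Their fluxes and forecasts, however, refer to a model in which the cloud and the charge belong to different fields, so that the force is absent.

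Resonances with the \emph{gravitational} field of a cloud, which is quadratic in the scalar, were studied by Ferreira, Macedo and Cardoso \cite{Ferreira}, and for generic Kerr orbits by Takahashi \cite{Takahashi26}. The idea that an oscillating scalar can drive a directly coupled binary resonantly goes back at least to work on pulsars in ultra-light dark matter \cite{Blas}.

Here we work out the resonance between the charge and the cloud, and find what LISA can learn from it. When a cloud is present, it lowers the smallest detectable charge by one to two orders of magnitude. It also improves the precision on $\mu_s$ of Ref.~\cite{BMSG} by up to three.

\noindent{{\bf{\em Setup.}}}
We set $G=c=1$ and start from the action of Ref.~\cite{BMSG},
\begin{align}
S={}&\int\dd^4x\frac{\sqrt{-g}}{16\pi}\Big(R-\frac12\partial_\mu\varphi\,\partial^\mu\varphi-\frac12\mu_s^2\varphi^2\Big)\nonumber\\
&+\alpha S_c-\int m(\varphi)\,\dd s\,.\label{eq:action}
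\end{align}
Here $s$ is the proper time of the secondary and $m(\varphi)=m_p[1-d\varphi/4+O(\varphi^2)]$. All other interactions are collected in $S_c$. We assume that $\alpha$ has dimension (length)$^n$ with $n\geq2$ and that $\alpha/m_p^n\lesssim1$ \cite{Maselli20,MPS}. These interactions are then suppressed by $q^n$ on the scale of the primary, which is a Kerr BH of spin $\chi=a/M$. We also assume that self-interactions are too weak to alter the cloud, which therefore solves the free Klein--Gordon equation.

The fastest-growing state is the nodeless $\ell=m=1$ mode, with frequency $\omega=\mu_s[1-\mb^2/8+O(\mb^4)]$. Growth stops when $\omega$ equals the angular velocity $\Omega_h$ of the horizon \cite{Review,Hod}, that is, when
\begin{equation}
\chi=\frac{4M\omega}{1+4M^2\omega^2}\,.\label{eq:sync}
\end{equation}
For $\mb\ll1$, a cloud of mass $M_c$ has the profile (Appendix~A)
\begin{equation}
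\varphi_c={\cal A}\,\frac{r-M}{M}\,e^{-\mb^2r/2M}\sin\theta\,\cos(\phi-\omega t+\phi_c)\,,\label{eq:cloud}
\end{equation}
where ${\cal A}=\mb^4\sqrt{M_c/2M}$ and $\phi_c$ is a constant.

An isolated BH born with spin $\chi_i$ ends up with $M_c/M\simeq\mb(\chi_i-\chi)$. For $M=10^6M_\odot$, $\mb=0.05$ and $\chi_i=0.8$ this is $0.03$. Such a cloud forms in about $10^9$ yr, and its GW emission is negligible over a Hubble time \cite{Review,BCP}. Companions, stars and self-gravity may leave a lighter cloud \cite{TOT,Cheng,Boskovic}, so we keep $M_c$ free.

Let $(I_i,w^i)$, $i=r,\theta,\phi$, be action-angle variables for bound Kerr geodesics in coordinate time, with Hamiltonian $H_0(I)$ and frequencies $\Omega^i=\partial H_0/\partial I_i$ \cite{Fujita}. The first-order change of the Hamiltonian is minus that of the Lagrangian, so Eq.~\eqref{eq:action} gives
\begin{equation}
H=H_0(I)-\frac{d\,m_p}{4}\,\frac{\varphi_c}{u^t}\,,\label{eq:H}
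\end{equation}
where $u^t=\dd t/\dd s$. Radiation reaction adds the usual drift $\dot I_i=-{\cal T}_i(I)$.

The cloud depends on $t$ and $\phi$ only through $\phi-\omega t$, and $\phi-w^\phi$ is periodic in $w^r$ and $w^\theta$. Hence
\begin{equation}
\frac{\varphi_c}{u^t}={\rm Re}\sum_{N_r,N_\theta}W_N(I)\,e^{i(N_iw^i-\omega t)}\,,\label{eq:W}
\end{equation}
with $N=(N_r,N_\theta,1)$. Only even $N_\theta$ occur, because $w^\theta\to w^\theta+\pi$ reflects the orbit in the equator. A term in this sum produces only oscillations of size $O(d\varphi_c)$ unless
\begin{equation}
\Omega^\phi+N_\theta\Omega^\theta+N_r\Omega^r=\omega\,.\label{eq:res}
\end{equation}

We treat such a crossing with the standard methods for transient resonances \cite{FH,vdM,Bonga,Takahashi26}. We assume that it is isolated, and that
\begin{equation}
\gamma=-N_i\frac{\partial\Omega^i}{\partial I_j}{\cal T}_j\,,\qquad
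\kappa=N_i\frac{\partial\Omega^i}{\partial I_j}N_j
\end{equation}
do not vanish there. We keep the resonant term and define $\psi=N_iw^i-\omega t+{\rm const}$. For a suitable constant, Hamilton's equations become
\begin{align}
\dot I_i&=-{\cal T}_i-N_i\frac{\gamma\lambda}{\kappa}\cos\psi\,,\quad
\lambda=\left|\frac{\kappa\,d\,m_pW_N}{4\gamma}\right|,\label{eq:Idot}\\
\ddot\psi&=\gamma\,(1-\lambda\cos\psi)\,.\label{eq:pend}
\end{align}
The crossing lasts a time $\tau=\sqrt{2\pi/|\gamma|}=O(Mq^{-1/2})$. As $q\to0$ at fixed $\lambda$, the actions change by a fraction $O(q^{1/2})$ in this time. Freezing the coefficients, and dropping $\partial W_N/\partial I_i$ from $\dot\psi$, therefore causes relative errors $O(q^{1/2})$. We take $\gamma>0$; otherwise one solves Eq.~\eqref{eq:pend} for $-\psi$.

For the forecasts we use prograde circular equatorial orbits, of frequency $\Omega$, and the quadrupole harmonic, of frequency $f=\Omega/\pi$. Let $\Psi(\Omega)$ be its Fourier phase and $\rho$ the SNR. The Fisher matrix for parameters that enter the phase is
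\begin{equation}
\Gamma_{ab}=\int\dd\Omega\,\frac{\dd\rho^2}{\dd\Omega}\,\partial_a\Psi\,\partial_b\Psi\,.\label{eq:fisher}
\end{equation}

\noindent{{\bf{\em Results.}}}
We begin with the passage through a resonance. Equation~\eqref{eq:pend} has the first integral
\begin{equation}
\frac{\dot\psi^2}{2\gamma}=\psi-\lambda\sin\psi-\psi_*\,,\label{eq:first}
\end{equation}
where the constant $\psi_*$ is the crossing phase. Far from the resonance $\psi(t)$ approaches a parabola. The outgoing parabola is the incoming one advanced by a time $\delta t$, with no change in its minimum value. Appendix~B gives $\delta t$ as a quadrature for any $\lambda$. For $\lambda<1$, the right-hand side of Eq.~\eqref{eq:first} has the form of Kepler's equation, and the quadrature reduces to a series of Bessel functions:
\begin{equation}
\delta t=-2\tau\sum_{k=1}^\infty\frac{J_k(k\lambda)}{\sqrt k}\cos\Big(k\psi_*+\frac\pi4\Big)\,.\label{eq:dt}
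\end{equation}

The cloud changes the actions along $N_i$ and shifts $\dot\psi$ by $\gamma\,\delta t$. The jumps in the actions and in the energy are therefore
\begin{equation}
\Delta I_i=N_i\,\frac{\gamma}{\kappa}\,\delta t\,,\qquad\Delta E=\omega\,\Delta I_\phi\,.\label{eq:jump}
\end{equation}
This holds for eccentric and inclined orbits. It also keeps the description theory-agnostic. The only additions to $(d,\mu_s)$ are the mass and phase of the cloud, and these are shared by all the resonances of an inspiral.

For a circular orbit, Eq.~\eqref{eq:res} reduces to $\Omega=\omega=\Omega_h$: the resonance occurs when the secondary corotates with the horizon. It lies outside the innermost stable orbit for $\chi<0.36$, or $\mb<0.093$. Here $\lambda$ is the ratio of the peak cloud torque to the GW torque ${\cal T}$,
\begin{equation}
\lambda=\Lambda|d|\,,\qquad\Lambda=\frac{m_p\varphi_*}{4u^t{\cal T}}\,,\label{eq:Lambda}
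\end{equation}
where $\varphi_*$ is the amplitude of Eq.~\eqref{eq:cloud} at the resonant radius.

Away from the resonance, the equations for $r$ and $\psi$ are autonomous and invariant under shifts of $\psi$. Their solution is fixed by a time offset and a phase offset, which we read from the two parabolas. If $(r^{(0)},\phi^{(0)})$ is the incoming inspiral continued without the cloud, then after the crossing
\begin{equation}
r(t)=r^{(0)}(t+\delta t)\,,\quad\phi(t)=\phi^{(0)}(t+\delta t)-\omega\,\delta t\,.\label{eq:helical}
\end{equation}
In the stationary-phase approximation $\Psi=2\Omega t-2\phi(t)+{\rm const}$, where $t$ is the time at which the orbital frequency is $\Omega$. The phase thus acquires a kink,
\begin{equation}
\delta\Psi=-2\,\delta t\,(\Omega-\omega)\,\Theta(\Omega-\omega)\,,\label{eq:kink}
\end{equation}
of the type known from resonant tides in neutron stars \cite{FR}. Its position gives the scalar mass and its size gives the charge.

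For $\lambda\ll1$ it is convenient to split the charge as
\begin{equation}
d_\parallel=-|d|\cos\Big(\psi_*+\frac\pi4\Big),\quad d_\perp=|d|\sin\Big(\psi_*+\frac\pi4\Big).
\end{equation}
Equation~\eqref{eq:dt} then becomes $\delta t=\Lambda\tau d_\parallel$. The component $d_\perp$ leaves only a transient phase modulation during the crossing. The dephasing \eqref{eq:kink} scales as $d\,\varphi_*q^{-3/2}$, while that from scalar radiation scales as $d^2q^{-1}$.

We next ask how much of the kink survives correlations with the other parameters. We discard all data outside a band $|\Omega-\omega|\leq B$. Inside it, we model the rest of the phase as a polynomial in $\Omega$ of degree $2j$ with free coefficients.

The choice $j=2$ gives five coefficients, as many as the parameters of the vacuum phase (two masses, the spin, and the time and phase offsets). The choice $j=5$ is far more cautious. For our prototype it absorbs the entire Newtonian phase, about $3\times10^5$ rad, to better than $10^{-3}$ rad.

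The marginalisation can be done exactly (Appendix~C). In the limit of a narrow resonance, $\sqrt\gamma/B\to0$, we find
\begin{align}
\sigma_{d_\parallel}&\leq\frac{2\sqrt3\,(j+1)}{p_j\,\rho_B\,B\,\Lambda\tau}\,,\label{eq:sigpar}\\
\sigma_\omega&\leq\frac{1}{p_j\,\rho_B\,|\delta t|}\,,\label{eq:sigom}\\
\sigma_{d_\perp}&=\frac{\sqrt3}{2\Lambda\rho_\tau}\,.\label{eq:sigperp}
\end{align}
Here $p_j=4^{-j}\binom{2j}{j}$, $\rho_B^2=2B\min(\dd\rho^2/\dd\Omega)$ with the minimum taken over the band, and $\rho_\tau^2=\tau\,\dd\rho^2/\dd t$ at the resonance. If $\dd\rho^2/\dd\Omega$ is constant, the bounds are equalities and the charge and the mass are uncorrelated.

Table~\ref{tab:errors} evaluates these formulae for the masses of Ref.~\cite{BMSG}. We let $\rho^2$ accumulate uniformly in time, up to $150^2$ over the last year, and use the quadrupole formula for ${\cal T}$. The spin is fixed by Eq.~\eqref{eq:sync}. Appendix~D gives the intermediate steps.

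\begin{table*}[t]
\centering
\begin{tabular}{ccccccccccc}
\hline
$M\omega$&$\chi$&$\varphi_*$&$\Lambda$&$\tau/M$&$\rho_B$&\multicolumn{2}{c}{$10^4\,\sigma_{d_\parallel}$}&$\sigma_{d_\perp}$&\multicolumn{2}{c}{$10^4\,\sigma_{\mb}/\mb$}\\
&&&&&&$j=2$&$j=5$&&$j=2$&$j=5$\\
\hline
0.05&0.198&$4.8\times10^{-6}$&15.7&$3.26\times10^4$&67&0.8&2.5&0.005&1.6&2.4\\
0.06&0.237&$8.6\times10^{-6}$&17.6&$2.09\times10^4$&41&1.8&5.6&0.006&2.9&4.5\\
0.07&0.275&$1.4\times10^{-5}$&19.1&$1.34\times10^4$&22&4.9&15&0.007&6.7&10\\
\hline\hline
\end{tabular}
\caption{Errors from Eqs.~\eqref{eq:sigpar}--\eqref{eq:sigperp} for $M=10^6M_\odot$, $m_p=10M_\odot$, $M_c=0.03M$ and $B=0.01/M$. The last two columns assume $d_\parallel=0.01$ and scale as $1/d_\parallel$. All errors scale as $M_c^{-1/2}$.}
\label{tab:errors}
\end{table*}

Our prototype is the first row, with $\mu_s\simeq7\times10^{-18}$ eV. The resonance occurs at $f=3.2$ mHz, about three months before the plunge, and lasts two days. A charge $d_\parallel=0.01$ advances the inspiral by seven hours. The dephasing at the edge of the band is then $100$ rad, against at most $0.2$ rad from dipole radiation.

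The $3\sigma$ threshold on $d_\parallel$ is $2.4\times10^{-4}$ for $j=2$ and $7.4\times10^{-4}$ for $j=5$. These are about $60$ and $20$ times below the threshold of Ref.~\cite{Zhang}. The corresponding errors are about $550$ and $180$ times smaller than the value $\sigma_d\simeq0.045$ of Ref.~\cite{BMSG}. With $d_\parallel=0.01$, a tenth of the charge assumed there, the error on the scalar mass is $0.02\%$, compared with $24$--$53\%$.

The crossing phase is random. For uniform $\psi_*$, the fraction of events with $|d_\parallel|>3\sigma_{d_\parallel}$ is $(2/\pi)\arccos(3\sigma_{d_\parallel}/|d|)$. For $|d|=10^{-3}$ this is $84\%$ for $j=2$ and $47\%$ for $j=5$. Even when the kink vanishes, the transient gives $\sigma_{d_\perp}\simeq0.005$.

The cloud need not be heavy. The threshold on $d_\parallel$ stays below $0.014$ down to $M_c/M\simeq10^{-5}$ for $j=2$, and $10^{-4}$ for $j=5$. The error stays below that of Ref.~\cite{BMSG} down to about $10^{-7}$ and $10^{-6}$, respectively.

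The competing effects are small (Appendix~E). The gravitational field of the cloud resonates at the same radius, but it mimics a charge of only about $\varphi_*/2$, at least thirty times below the errors in the table. The reaction of the orbit on the cloud is also negligible.

\noindent{{\bf{\em Discussion.}}}
If the scalar that charges the secondary has also formed a cloud, the leading imprint of a small charge is a resonant jump, linear in $d$. Its form follows from the point-particle action alone. For a circular inspiral it sits at the horizon frequency, so the measured spin predicts where to look. The spin alone would give $\mu_s$ only if a cloud were known to be present \cite{Hannuksela}; a kink at $\Omega_h$ supplies that evidence. The effect is absent when the cloud and the charge belong to different fields, and so it distinguishes the two scenarios of Ref.~\cite{MPS}.

The gain has limits. Without a cloud we add nothing to the results of Ref.~\cite{BMSG}. With one, the amplitude measured is $|d|\sqrt{M_c}$. An isolated primary has $M_c/M\lesssim\mb(1-\chi)$, so a detection sets a lower bound on $|d|$. To separate the two factors one needs the dipole flux or the gravitational effects of the cloud \cite{BritoShah,Dyson}, and the latter are weak at small $\mb$. A null result bounds only the product, at the scalar mass selected by the spin. Converting $\mb$ to physical units also requires the source-frame mass, as in any GW measurement.

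Our errors are Fisher estimates for circular orbits, with a simple model of the signal power. A Bayesian analysis with relativistic waveforms is the natural next step. It should include eccentric orbits, which cross several of the resonances \eqref{eq:res} and extend the effect beyond $\mb=0.093$. Equations~\eqref{eq:dt} and \eqref{eq:jump} provide the jumps that such a study needs.

\section*{Appendix}

\subsection{A. The cloud}

The radial equation for the $m=1$ mode is
\begin{equation}
(\Delta R')'+\Big[\frac{K^2}{\Delta}-\mu_s^2r^2-A-a^2\omega^2+2a\omega\Big]R=0\,,
\end{equation}
where $\Delta=r^2-2Mr+a^2$, $K=(r^2+a^2)\omega-a$, and $A\simeq2$ is the angular eigenvalue. For $\omega=\Omega_h$ we have $K=\omega(r^2-r_h^2)$, with $r_h$ the horizon radius, so $K^2/\Delta$ is regular there.

For $r\ll M/\mb^2$ the bracket equals $-2+O(\mb^2r/M)$. The regular solution is then $R\propto r-M$, because $\Delta'=2(r-M)$. For $r\gg M$ the equation is hydrogenic \cite{Detweiler}, with $R\propto re^{-r/2r_B}$ and $r_B=M/\mb^2$. Equation~\eqref{eq:cloud} is the composite of the two forms, valid at leading order in $\mb$.

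The mass is carried by the region $r\sim r_B$, where the energy density is $(\dot\varphi^2+\mu_s^2\varphi^2)/32\pi$. Therefore
\begin{align}
M_c&=\frac{\mu_s^2{\cal A}^2}{32\pi M^2}\,\frac{8\pi}{3}\int_0^\infty r^4e^{-r/r_B}\dd r\nonumber\\
&=\frac{2\mu_s^2{\cal A}^2r_B^5}{M^2}=\frac{2M{\cal A}^2}{\mb^8}\,,
\end{align}
which gives the value of ${\cal A}$ in the text.

To see that the eccentric resonances are present, take a Keplerian equatorial orbit with semi-major axis $a_p\ll r_B$, eccentricity $e$ and mean motion $\Omega$. On it, $\varphi_c$ is linear in $x+iy$. The Fourier series of Kepler motion \cite{Watson} gives, for $k=N_r+1\geq1$,
\begin{equation}
|W_N|=\frac{{\cal A}\,a_p}{kM}\,X_k\,,\quad X_k=J_k'(ke)+\frac{\sqrt{1-e^2}}{e}J_k(ke)\,.
\end{equation}
In this limit $\kappa=-3k^2/(m_pa_p^2)$ and $\gamma=k\dot\Omega$. With the quadrupole formula for $\dot\Omega$ \cite{Peters},
\begin{equation}
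\lambda=\frac{5|d|{\cal A}\,a_p}{128\,m_p(M\Omega)^{7/3}}\,
\frac{(1-e^2)^{7/2}X_k}{1+\frac{73}{24}e^2+\frac{37}{96}e^4}\,.
\end{equation}
Both $J_k$ and $J_k'$ are positive on $(0,k)$. Every resonance $k\Omega=\omega$ therefore has $\lambda>0$ for $0<e<1$.

\subsection{B. Passage through resonance}

Let $u(\psi)=\psi-\lambda\sin\psi$. A solution of Eq.~\eqref{eq:first} arrives from $\psi=+\infty$ and turns at the largest root $\psi_t$ of $u=\psi_*$. It is symmetric about the turning time, which we set to zero, so
\begin{equation}
|t|=\frac{1}{\sqrt{2\gamma}}\int_{\psi_t}^{\psi}\frac{\dd\psi'}{\sqrt{u(\psi')-\psi_*}}\,.\label{eq:quad}
\end{equation}
An equivalent quadrature for self-force resonances appears in Ref.~\cite{vdM}. Define
\begin{equation}
\delta t=2\lim_{\psi\to\infty}\Big[\sqrt{2(\psi-\psi_*)/\gamma}-|t(\psi)|\Big]\,.\label{eq:dtdef}
\end{equation}

At large $\psi'$ the integrand of Eq.~\eqref{eq:quad} is
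\[
(\psi'-\psi_*)^{-1/2}+\tfrac12\lambda(\psi'-\psi_*)^{-3/2}\sin\psi'+O(\psi'^{-5/2})\,.
\]
After one integration by parts, the last two terms have tails $O(\psi^{-3/2})$. The limit \eqref{eq:dtdef} therefore exists, and inverting Eq.~\eqref{eq:quad} gives
\begin{equation}
\psi=\psi_*+\frac\gamma2\Big(|t|+\frac{\delta t}{2}\Big)^2+O\Big(\frac{1}{\gamma t^2}\Big)\,.
\end{equation}
The parabola for $t>0$ is that for $t<0$ evaluated at $t+\delta t$, as stated in the text.

The integral diverges only if $\psi_t$ is a multiple root. This requires $\lambda\geq1$ and happens for a single value of $\psi_*$ modulo $2\pi$. At this order a generic inspiral is thus never trapped.

For $\lambda<1$ the function $u(\psi)$ is increasing, and Bessel's solution of Kepler's equation \cite{Watson} gives
\begin{equation}
\frac{\dd\psi}{\dd u}=1+2\sum_{k\geq1}J_k(k\lambda)\cos ku\,,
\end{equation}
with geometrically decaying coefficients. We change variable to $z=u-\psi_*$ in Eq.~\eqref{eq:quad}. In the limit, the constant term cancels the square root in Eq.~\eqref{eq:dtdef}. The other terms can be integrated one by one, since their partial integrals are uniformly bounded. Using
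\begin{equation}
\int_0^\infty\frac{\cos k(z+\psi_*)}{\sqrt z}\,\dd z=\sqrt{\frac\pi k}\,\cos\Big(k\psi_*+\frac\pi4\Big)
\end{equation}
we obtain Eq.~\eqref{eq:dt}. Its $k=2$ term corrects the linear result by at most $\lambda^2\tau/\sqrt2$. This is $11\%$ of the peak value for the prototype with $|d|=0.01$.

To first order in $\lambda$ we can also follow the transient. Measure $t$ from the unperturbed crossing and set $y=\sqrt\gamma\,t$. Equation~\eqref{eq:pend} gives $\dd^2\delta\psi/\dd y^2=-\lambda\cos(\psi_*+y^2/2)$, with $\delta\psi\to0$ as $y\to-\infty$. Hence
\begin{align}
\delta\psi&=\Lambda\,(d_\parallel\,{\rm Re}\,Z+d_\perp\,{\rm Im}\,Z)\,,\\
Z(y)&=e^{-i\pi/4}\Big[y\int_{-\infty}^ye^{iz^2/2}\dd z+ie^{iy^2/2}\Big]\,,
\end{align}
where $Z''=e^{i(y^2/2-\pi/4)}$ and $Z(y)-Z(-y)=\sqrt{2\pi}\,y$. The real part of $Z$ is a smoothed kink. The imaginary part is even and decays as $y^{-2}$.

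The Fourier transform of $Z''$ is $\sqrt{2\pi}\,e^{-i\nu^2/2}$, so that of ${\rm Im}\,Z$ is $\sqrt{2\pi}\,\nu^{-2}\sin(\nu^2/2)$. By Parseval's theorem,
\begin{equation}
\int({\rm Im}\,Z)^2\dd y=\int_{-\infty}^\infty\frac{\sin^2(\nu^2/2)}{\nu^4}\,\dd\nu=\frac{\sqrt{2\pi}}{3}\,.\label{eq:parseval}
\end{equation}
The last step uses $\int_0^\infty z^{-5/2}\sin^2z\,\dd z=4\sqrt\pi/3$.

\subsection{C. Fisher errors}

Let $x=(\Omega-\omega)/B$, and let $\langle\cdot\rangle$ denote the average over $-1\leq x\leq1$. Equation~\eqref{eq:fisher} implies the matrix inequality $\Gamma_{ab}\geq\rho_B^2\langle\partial_a\Psi\,\partial_b\Psi\rangle$. Inversion reverses this order, so errors computed from the right-hand side are upper bounds.

From Eq.~\eqref{eq:kink},
\begin{equation}
\partial_{\delta t}\Psi=-B\,(|x|+x)\,,\quad\partial_\omega\Psi=\delta t\,({\rm sgn}\,x+1)\,.
\end{equation}
Marginalising over the polynomial removes from these functions their Legendre components of degree at most $2j$. For $j\geq1$ the first remainder is even and the second is odd, so they are orthogonal.

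To find their norms, note that $p_i=|P_{2i}(0)|$ obeys $p_{i+1}=p_i(2i+1)/(2i+2)$, and that
\begin{align}
\int_0^1P_{2i+1}\,\dd x&=\frac{P_{2i}(0)}{2i+2}\,,\\
\int_0^1xP_{2i}\,\dd x&=-\frac{P_{2i}(0)}{(2i-1)(2i+2)}\,.
\end{align}
The component of degree $2i+1$ contributes to $\langle({\rm sgn}\,x)^2\rangle$ the amount
\begin{equation}
\frac{(4i+3)\,p_i^2}{(2i+2)^2}=p_i^2-p_{i+1}^2\,.
\end{equation}
The component of degree $2i\geq2$ contributes to $\langle|x|^2\rangle$ the amount
\begin{equation}
\frac{(4i+1)\,p_i^2}{(2i-1)^2(2i+2)^2}=\frac{p_{i-1}^2}{12\,i^2}-\frac{p_i^2}{12(i+1)^2}\,.
\end{equation}
Both sums over degrees above $2j$ telescope. The marginalised matrix for $(\delta t,\omega)$ is therefore
\begin{equation}
\rho_B^2\,p_j^2\;{\rm diag}\Big(\frac{B^2}{12(j+1)^2},\ \delta t^2\Big)\,.
\end{equation}
With $\delta t=\Lambda\tau d_\parallel$, this gives Eqs.~\eqref{eq:sigpar} and \eqref{eq:sigom}.

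For $d_\perp$ we work in the time domain, where the GW phase changes by $2\,\delta\psi$. Equation~\eqref{eq:parseval} gives
\begin{equation}
\Gamma_{\perp\perp}=\frac{\dd\rho^2}{\dd t}\,\frac{4\Lambda^2}{\sqrt\gamma}\,\frac{\sqrt{2\pi}}{3}=\frac43\Lambda^2\rho_\tau^2\,,
\end{equation}
which is Eq.~\eqref{eq:sigperp}.

The transient occupies a fraction of order $\sqrt\gamma/B$ of the band, while the polynomial resolves scales of order $1/j$. Its overlaps with the other parameters, and the rounding of the kink, thus change the variances by $O(j\sqrt\gamma/B)$. This parameter lies between $0.015$ and $0.1$ in Table~\ref{tab:errors}, whose entries should be read as accurate to some tens of per cent.

Finally, for the prototype the Newtonian phase is
\[
\frac{3}{128\,q}(M\Omega)^{-5/3}=3.5\times10^5\,(1+x/5)^{-5/3}\,.
\]
Chebyshev interpolation of degree ten approximates it with error at most $\max|\partial_x^{11}\Psi|/(2^{10}\,11!)\simeq7\times10^{-4}$ rad. This is the figure quoted for $j=5$.

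\subsection{D. Evaluation of the errors}

In this Appendix $M=1$. Circular Kerr geodesics \cite{BPT} have $\Omega=(r^{3/2}+a)^{-1}$ and
\begin{align}
u^t&=\frac{r^{3/2}+a}{r^{3/4}(r^{3/2}-3r^{1/2}+2a)^{1/2}}\,,\\
\frac{\dd\Omega}{\dd I_\phi}&=-\frac{3}{m_p(u^t)^3D}\,,
\end{align}
where $D=r^2-6r+8ar^{1/2}-3a^2$. We take ${\cal T}/m_p=\frac{32}{5}q\,\Omega^{7/3}$, which is within about ten per cent of the Teukolsky value at the resonant radii \cite{FinnThorne}. The chirp rate is then
\begin{equation}
\dot\Omega=\frac{3{\cal T}}{m_p(u^t)^3D}\,,
\end{equation}
and $\gamma$ is its value at $\Omega=\omega$.

One year equals $6.41\times10^6$ in these units, so $\dd\rho^2/\dd t=3.51\times10^{-3}$. Since $\dot\Omega$ increases with $\Omega$, the minimum of $\dd\rho^2/\dd\Omega$ lies at the upper edge of the band. Thus $\rho_B^2=2B(\dd\rho^2/\dd t)/\dot\Omega_+$, where $\dot\Omega_+=\dot\Omega(\omega+B)$. For $q=10^{-5}$ these expressions give
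\begin{center}
\begin{tabular}{cccccc}
\hline
$\omega$&$r$&$u^t$&$D$&$10^8\gamma$&$10^8\dot\Omega_+$\\
\hline
0.05&7.32&1.293&13.8&0.592&1.57\\
0.06&6.46&1.350&7.64&1.44&4.09\\
0.07&5.81&1.410&3.98&3.48&14.2\\
\hline\hline
\end{tabular}
\end{center}
Table~\ref{tab:errors} follows with $p_2=3/8$ and $p_5=63/256$. All three bands lie within the last year of inspiral and end before the innermost stable orbit.

We set $\sigma_{\mb}/\mb=\sigma_\omega/\omega$, because the full signal determines the redshifted mass more precisely than this \cite{Babak}. The self-gravity of the cloud shifts $\omega$ by a fraction $O(\mb^2M_c/M)$, which is below the tabulated errors.

\subsection{E. Competing effects}

We first estimate the oscillating gravitational field of the cloud, at leading post-Newtonian order. For $M\ll r\ll r_B$ we have $\varphi_c={\rm Re}\,F$, with $F=({\cal A}/M)(x+iy)e^{-i\mu_st}$ up to a constant phase. Einstein's equations read $R_{\mu\nu}=\frac12\partial_\mu\varphi\,\partial_\nu\varphi+\frac14\mu_s^2\varphi^2g_{\mu\nu}$. Their part at frequency $2\mu_s$ has the complex amplitude
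\begin{equation}
R_{\mu\nu}=\tfrac14\partial_\mu F\,\partial_\nu F+\tfrac18\mu_s^2F^2\eta_{\mu\nu}\,.
\end{equation}
The linearised Bianchi identities give
\begin{align}
\Box R_{0i0j}&=\partial_t^2R_{ij}+\partial_i\partial_jR_{00}-2\partial_t\partial_{(i}R_{j)0}\nonumber\\
&=-\tfrac34\mu_s^2\,\partial_iF\partial_jF-\tfrac12\mu_s^4F^2\delta_{ij}\,.
\end{align}
Both terms on the right are harmonic, so $\Box$ acts on them as $4\mu_s^2$, and
\begin{equation}
R_{0i0j}=-\tfrac{3}{16}\partial_iF\partial_jF-\tfrac18\mu_s^2F^2\delta_{ij}\,.
\end{equation}
Free waves may be added to this solution. The GW power of the cloud is $0.025(M_c/M)^2\mb^{14}$ \cite{BCP}, so their curvature is smaller by a factor of order $\mb$.

Since $\mu_sr\ll1$ at corotation, the tidal potential is $\frac12R_{0i0j}x^ix^j\simeq-\frac{3}{32}{\rm Re}\,F^2$. The potential due to the charge is $-\frac d4{\rm Re}\,F$. The quadratic term has phase $2\psi$, which doubles its torque and shortens its crossing time by $\sqrt2$. Its largest jump therefore equals that of a charge
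\begin{equation}
d_{\rm eff}=\frac{3\varphi_*}{4\sqrt2}\simeq0.5\,\varphi_*\,.
\end{equation}
In the same way, the $\varphi^2$ term in $m(\varphi)$ gives $d_{\rm eff}=\sqrt2\,|m''(0)/m_p|\,\varphi_*$. This is negligible if $m''(0)/m_p$ is of order one.

Dipole radiation switches on near $\Omega=\mu_s$, inside our band. Its flux relative to the GW flux is at most about the massless value, $5d^2/[384(M\Omega)^{2/3}]\simeq0.1d^2$. Since $\dd^2\Psi/\dd\Omega^2=2/\dot\Omega$, the phase it adds across the band is $\lesssim0.1d^2B^2/\gamma$. For the prototype this is $2\times10^3d^2$, against $2B\,\delta t=10^4d_\parallel$ from the resonance.

Lastly, the orbit and the cloud exchange an angular momentum ${\cal T}|\delta t|$. For the prototype this is at most about $3\times10^{-7}|d|M^2$, while the cloud holds $M_c/\omega=0.6M^2$. The ratio of the two grows only as $M_c^{-1/2}$, so the cloud can be treated as a fixed background for all the masses considered here.

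\end{document}
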